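# A short proof of the Crowston–Gutin–Jones–Kim–Ruzsa bound for Max Lin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $m$ linear equations over $\mathbb F_2$ of rank $n$, with distinct nonzero left-hand sides and weights at least $w$. We find, in deterministic polynomial time, an assignment for which the satisfied weight exceeds the falsified weight by at least $\lceil n/\log_2(m+1)\rceil\, w$. This contains the main theorem of Crowston, Gutin, Jones, Kim and Ruzsa (2010), including its algorithmic part. The proof is one induction, in which each step spends at most $\log_2(m+1)$ variables and gains at least $w$. A small refinement gives the exact threshold for the number of equations.

## 1. The theorem and its previous proofs

Let $Az=b$ be a system of $m$ linear equations in $n\ge1$ variables over $\mathbb F_2$. Each equation has a nonzero left-hand side and a positive real weight, and $w$ denotes the least weight. The *excess* of an assignment is the total weight of the satisfied equations minus the total weight of the falsified ones. The system is *irreducible* if its left-hand sides are distinct and $\operatorname{rank}A=n$. In that case $n\le m$.

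In running times, adding, subtracting or comparing weights counts as one step. We only form signed sums of input weights, so for rational weights our algorithms are also polynomial in the bit length of the input.

The main theorem of Crowston, Gutin, Jones, Kim and Ruzsa is the following.

**Theorem A** ([1, Theorem 2]). *Let $Az=b$ be irreducible and let $k\ge2$ be an integer. If $k\le m\le 2^{n/(k-1)}-2$, then there is an assignment of excess at least $kw$, and one can be found in time $m^{O(1)}$.*

It is one of the two ingredients in the proof that Max Lin Above Average is fixed-parameter tractable [2, 3].

**Previous proofs.** Let $M$ consist of the rows of $A$ and the zero vector. Call $K\subseteq M$ *sum-free* if no sum of two or more distinct members of $K$ lies in $M$. The proof in [1] has three parts.

1. A greedy search finds a sum-free set of size $k$. Whenever the search gets stuck, it changes basis, passes to a quotient space and starts again. A counting argument shows that it eventually succeeds.
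2. An elimination procedure, Algorithm $\mathcal H$, substitutes equations into one another and merges the weights of equations that coincide. Back-substitution then gives an assignment.
3. The equations of a sum-free set are shown to survive this elimination with their weights unchanged.

Two other arguments give the existence of the set in part 1. Remark 2 of [1] counts short sums of rows, and is explicitly non-constructive. Nelson and Norin [4] determine the least size of a simple matroid of given rank with no $k$-element independent flat; for binary matroids, these flats correspond to sum-free sets. Their short induction also passes to quotients, and uses a lemma that lifts flats back. Both arguments are stated as existence results, and both still need a second stage to turn the set into an assignment.

**What is new.** We construct the assignment directly. After one initial change of variables, the recursion only deletes equations. It uses no sum-free sets, quotients, restarts, merging of weights or conditional expectations, and it relies on no earlier result. It proves the following slightly stronger statement.

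**Theorem 1.** *Given an irreducible system, one can find in deterministic time $m^{O(1)}$ an assignment of excess at least*
$$\left\lceil \frac{n}{\log_2(m+1)}\right\rceil w .$$

Theorem A follows at once, because its hypothesis gives $n/\log_2(m+1)>k-1$.

The halving step below is the standard argument that some member of a family of $N$ sets can be identified by at most $\log_2N$ coordinates. It comes from the theory of witness sets and teaching sets; see [5, 6]. A different halving, of the number of vectors under a quotient map, occurs in [1] and [4]. The new observation is that one such block of coordinates is enough to gain $w$, however the other variables have been set, and that the block is small enough to search exhaustively.

Section 2 is the whole proof. Section 3 is an optional sharpening.

## 2. Proof of Theorem 1

Take $n$ linearly independent left-hand sides as new variables $y_1,\dots,y_n$. This change of variables is invertible, so the left-hand sides remain distinct and nonzero. Put $x_i=(-1)^{y_i}$ and $x^S=\prod_{i\in S}x_i$. An equation $\sum_{i\in S}y_i=b_S$ of weight $w_S$ contributes $(-1)^{b_S}w_S\,x^S$ to the excess. So the excess is a polynomial
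$$f(x)=\sum_{S\in\mathcal F}c_Sx^S,\qquad x\in\{-1,1\}^V,\qquad |c_S|\ge w, \tag{1}$$
where $\mathcal F$ is a family of at most $m$ nonempty subsets of $V$ that **contains every singleton**. Initially $V=\{1,\dots,n\}$.

Fix $L=\log_2(m+1)$. By induction on $|V|$, we find for every polynomial of this form a point $x$ with $f(x)\ge\lceil |V|/L\rceil w$. If $V=\emptyset$, then $f=0$ and there is nothing to prove. So let $V\neq\emptyset$.

**Halve.** Start with the list $\mathcal F\cup\{\emptyset\}$. While the list has more than one set, pick an index $i$ that lies in some but not all of its sets. Split the list according to membership of $i$, and keep the smaller part, breaking ties arbitrarily.

After at most $L$ rounds a single set $S$ remains. The set $T$ of picked indices satisfies $1\le|T|\le L$ and
$$R\cap T\ne S\cap T\qquad\text{for all } R\in\mathcal F\cup\{\emptyset\}\text{ with }R\ne S. \tag{2}$$
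We may assume $S\in\mathcal F$. Indeed, if $S=\emptyset$, then (2) applied to the singletons gives $T=V$, and then (2) holds for any choice of $S\in\mathcal F$. Taking $R=\emptyset$ in (2) now shows that $S$ meets $T$.

**Recurse.** Write $f=g+h$, where $g$ consists of the terms whose sets avoid $T$. Then $g$ is a polynomial of the form (1) on $V\setminus T$, since it keeps all the singletons there. By induction, we can fix the variables outside $T$ so that
$$g\ \ge\ \left\lceil\frac{|V|-|T|}{L}\right\rceil w\ \ge\ \left(\left\lceil\frac{|V|}{L}\right\rceil-1\right)w .$$

**Gain $w$.** Let $\mathbb E$ denote the average over all values of the variables in $T$. A monomial whose set meets $T$ has average zero, so $\mathbb E[h]=0$. By (2), $\mathbb E[x^Rx^S]=0$ for every $R\in\mathcal F$ other than $S$, so $\mathbb E[h\,x^S]=c_S$. Let $\sigma$ be the sign of $c_S$. The function $1+\sigma x^S$ is nonnegative and has average $1$. Hence
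$$\max h\ \ge\ \mathbb E\big[h\,(1+\sigma x^S)\big]\ =\ |c_S|\ \ge\ w .$$
Find this maximum by trying all $2^{|T|}\le m+1$ values of the variables in $T$. These variables do not occur in $g$, so we obtain $f=g+h\ge\lceil|V|/L\rceil w$. This completes the induction.

The change of variables and its inverse are computed by Gaussian elimination. The recursion has at most $n\le m$ levels, each consisting of one halving procedure and at most $m+1$ evaluations of $h$. The total time is therefore $m^{O(1)}$. ∎

## 3. The exact threshold

For integers $n,d\ge1$, define
$$\mu(n,d)=\min\Big\{\sum_{j=1}^d(2^{t_j}-1)\ :\ t_1,\dots,t_d\in\mathbb Z_{\ge0},\ \ t_1+\dots+t_d=n\Big\}.$$
By convexity, the minimum is attained when the $t_j$ differ by at most one, and $\mu(n,d)\ge d\,(2^{n/d}-1)$.

**Theorem 2.** *Let $k\ge2$ be an integer. Given an irreducible system with $m<\mu(n,k-1)$, one can find in deterministic time $m^{O(1)}$ an assignment of excess at least $kw$. In particular, this holds if*
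$$m<(k-1)\big(2^{n/(k-1)}-1\big).$$
*For every $n\ge1$, there is an irreducible system with $m=\mu(n,k-1)$ and unit weights whose maximum excess is at most $k-1$.*

This extends the range of $m$ in Theorem A by a factor of at least $k-1$. The threshold itself is due to Nelson and Norin [4], who prove that a simple rank-$n$ matroid with fewer than $\mu(n,k-1)$ elements has a $k$-element independent flat. Combined with parts 2 and 3 of the proof in [1], their theorem gives the existence of the assignment. Here we obtain it, with an algorithm, by choosing $T$ more carefully in Section 2.

*Proof.* Consider a polynomial of the form (1) with $V\ne\emptyset$. Call $T\subseteq V$ *isolating* if (2) holds for some $S\in\mathcal F$. Isolating sets are nonempty, and $V$ is isolating. We first find an isolating set $T$ that meets at least $2^{|T|}-1$ members of $\mathcal F$.

Suppose that an isolating set $T=\{i_1,\dots,i_t\}$ meets fewer than $2^t-1$ members. Partition these members into the families
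$$\mathcal F_j=\{R\in\mathcal F:\ R\cap\{i_1,\dots,i_j\}=\{i_j\}\},\qquad j=1,\dots,t.$$
Each $\mathcal F_j$ is nonempty, since it contains $\{i_j\}$. As $\sum_{j=1}^t2^{t-j}=2^t-1$, some $j$ has $|\mathcal F_j|<2^{t-j}$.

Halving the list $\mathcal F_j$ gives a member $S$ and a set $U$ of fewer than $t-j$ indices that distinguishes $S$ from the rest of $\mathcal F_j$. The indices $i_1,\dots,i_j$ distinguish $S$ from $\emptyset$ and from every member of $\mathcal F\setminus\mathcal F_j$. So $U\cup\{i_1,\dots,i_j\}$ is an isolating set smaller than $T$. Starting from $T=V$, fewer than $|V|$ such replacements give the required set.

Now run the recursion of Section 2 with this choice of $T$ at every level. The gain of $w$ uses only (2). The exhaustive search stays polynomial, because $2^{|T|}-1\le m$.

Let $T_1,\dots,T_d$ be the sets chosen. They partition $\{1,\dots,n\}$, and the assignment found has excess at least $dw$. Level $j$ deletes at least $2^{|T_j|}-1$ terms, so
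$$m\ \ge\ \sum_{j=1}^d\big(2^{|T_j|}-1\big).$$
If $d\le k-1$, padding the sizes $|T_j|$ with zeros gives $m\ge\mu(n,k-1)$, contrary to the hypothesis. Hence $d\ge k$.

For sharpness we use the block construction found in [1, 2, 4]. Partition the variables into $k-1$ possibly empty blocks whose sizes attain $\mu(n,k-1)$. For each nonempty subset $S$ of a block, take the equation $\sum_{i\in S}z_i=1$ with weight $1$. This system is irreducible and has $\mu(n,k-1)$ equations. With $x_i=(-1)^{z_i}$, a block $B$ contributes $1-\prod_{i\in B}(1+x_i)\le1$ to the excess. ∎

The auxiliary theorem of [1] on sum-free sets was not needed above, but it follows as a by-product.

**Corollary 3** ([1, Theorem 1]). *Let $M\subsetneq\mathbb F_2^n$ contain the zero vector and a basis, and let $k\ge1$ be an integer with $|M|\le2^{n/k}$. Then a sum-free subset of $M$ of size $k+1$ can be found in time $|M|^{O(1)}$.*

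*Proof.* Use coordinates in a basis contained in $M$, and identify vectors with their supports. Then $\mathcal F=M\setminus\{0\}$ contains every singleton. Moreover $|\mathcal F|<\mu(n,k)$. For $k=1$ this is because $M\ne\mathbb F_2^n$, and for $k\ge2$ it is because $2^{n/k}-1<k(2^{n/k}-1)$.

The proof of Theorem 2 therefore produces isolating sets $T_1,\dots,T_d$ and corresponding members $S_1,\dots,S_d$ of $\mathcal F$, with $d\ge k+1$. Each $S_j$ meets $T_j$ and avoids $T_1,\dots,T_{j-1}$, so the $S_j$ are linearly independent.

Let $R$ be a sum of two or more of them, and let $j$ be the least index used. Then $R\ne S_j$, the set $R$ avoids $T_1,\dots,T_{j-1}$, and $R\cap T_j=S_j\cap T_j$. By (2) at level $j$, we have $R\notin M$. Thus $\{S_1,\dots,S_{k+1}\}$ is sum-free. ∎
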